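\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gah}{\widehat{\gamma}}
\newcommand{\gh}{\widehat{g}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Uph}{\widehat{\Upsilon}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Optimal Time Discretization for SLE]
{A Non-uniform Time Discretization of Optimal Order for the
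Schramm--Loewner Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how well the trace of chordal SLE$_\kappa$, $0<\kappa\le 8$,
can be approximated in the supremum norm from $N$ sequential evaluations
of its driving Brownian motion. Up to logarithmic factors, the minimal
error in probability is $N^{-\alpha}$ with
$\alpha=\min(1,8/\kappa-1)/(1+\kappa/8)$. The upper bound is attained by
composing slit maps on a non-uniform time grid, on which every tracked
point of the half-plane imposes its own step-size. The lower bound holds
for all algorithms. Equidistant grids miss the optimal order for every
$\kappa<8$, and for $\kappa=8$ no algorithm has a positive order.
\end{abstract}

\maketitle

\section{Introduction}

The Schramm--Loewner evolution (SLE) of Schramm (2000) describes scaling
limits of random curves in critical planar lattice models. It is usually
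simulated by discretizing the Loewner equation
\begin{equation}\label{loew}
\partial_t g_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,
\end{equation}
where $U=\sqrt{\kappa}\,B$ with a Brownian motion $B$. One samples $B$ at
finitely many times, replaces $U$ in between by a function for which
\eqref{loew} has an explicit solution, and composes the resulting
conformal maps. This yields an approximation to the trace $\gamma$, the
random curve that generates the evolution.

Equidistant times resolve the trace very unevenly, and adaptive grids have
long been used in practice. As far as we know, it has remained open which
accuracy can be reached with a given number of samples, and whether
adaptive grids improve the order of convergence.

We answer both questions for $0<\kappa\le 8$, with the error measured in
the supremum norm on $[0,1]$. Put
\[
\alpha=\alpha(\kappa)=
\begin{cases}
\dfrac{8}{8+\kappa}, & 0<\kappa\le 4,\\[2ex]
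\dfrac{8\,(8-\kappa)}{\kappa\,(8+\kappa)}, & 4<\kappa\le 8.
\end{cases}
\]
For $\kappa<8$ we construct an algorithm $\gah^*_N$ that evaluates $B$ at
most $N$ times and satisfies
\[
P\bigl(\|\gamma-\gah^*_N\|_\infty\le N^{-\alpha}(\ln N)^{24}\bigr)\to 1,
\]
see Theorem \ref{t1}. Conversely, there is an absolute constant $c$ such
that
\[
P\bigl(\|\gamma-\gah_N\|_\infty\le N^{-\alpha}(\ln N)^{-c}\bigr)\to 0
\]
for $\kappa\le 8$ and any algorithms $\gah_N$ that use $N$ sequential
evaluations of $B$, see Theorem \ref{t2}. Thus the optimal order is the
reciprocal of the dimension of the trace exactly when the trace is a
simple curve. Equidistant grids cannot exceed the H\"older exponent of
$\gamma$, see Theorem \ref{t3}. For $\kappa=4$, for instance, this
exponent is about $0.067$, while $\alpha=2/3$.

Slit map algorithms are described by Kennedy (2007, 2009), including the
adaptive rule that bisects a time step whenever two consecutive points of
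the computed curve are far apart. The closest rigorous result is due to
Tran (2015). He proves convergence in the supremum norm on equidistant
grids for $\kappa\ne 8$, with a small positive order. Splitting schemes
are proposed by Foster, Lyons, Margarint (2022) and analyzed by Chen,
Margarint (2021). We know of no earlier lower bound for SLE. For squared
Bessel processes, which govern \eqref{loew} on the real line, Hefter,
Jentzen (2019) show that equidistant grids can have arbitrarily small
order. Lower bounds for sequential algorithms are given by Hefter,
Herzwurm, M\"uller-Gronbach (2019) for scalar stochastic differential
equations (SDEs), and by Yaroslavtseva (2017) for specially constructed
systems that admit no polynomial order.

Our starting point is an idea of M\"uller-Gronbach, Ritter (2007). For
stochastic heat equations they give every component of the noise its own
step-size, inversely proportional to its standard deviation. We regard
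\eqref{loew} as an infinite system of SDEs indexed by $z$, and we let
every component impose a step-size inversely proportional to the weight
with which the unobserved noise enters it. These weights are random and
depend on the future of the path, so they have to be estimated during the
computation. Estimated weights of this kind are used for
finite-dimensional SDEs by Szepessy, Tempone, Zouraris (2001) and
M\"uller-Gronbach (2004). The use of unobserved Brownian bridges for lower
bounds goes back to Clark, Cameron (1980).

Section \ref{s2} fixes the setting and lists the known results that we
use. Section \ref{s3} defines the algorithm. The upper and lower bounds
are stated in Sections \ref{s4} and \ref{s5}, and Section \ref{s6}
contains the proofs.

\section{Assumptions}\label{s2}

Throughout, $0<\kappa\le 8$, and $B$ is a standard Brownian motion on a
complete probability space. We put
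\[
d=1+\kappa/8,\qquad \beta=8/\kappa-1,\qquad p=\min(1,\beta),
\]
so that $\alpha=p/d$. Let $H_t$ be the set of points $z$ in the upper
half-plane $\HH$ for which \eqref{loew} has a solution on $[0,t]$. Then
$Z_t=g_t-U_t$ maps $H_t$ conformally onto $\HH$. Its inverse is denoted
by $f_t$. For $z\in H_t$ we define
\[
Y_t=\im Z_t,\qquad S_t=\frac{Y_t}{|Z_t|},\qquad
\Up_t=\frac{Y_t}{|g_t'|},\qquad
R_t=\frac{|g_t'|}{|Z_t|}=\frac{S_t}{\Up_t},
\]
where the argument $z$ is suppressed. Thus $2\Up_t$ is the conformal
radius of $H_t$ at $z$. Every point has its own \emph{clock}
$\sigma(t)=\int_0^t|Z_u|^{-2}\,du$, and \eqref{loew} gives
\begin{equation}\label{ode}
d\ln Y=-2\,d\sigma,\qquad d\ln\Up=-4S^2\,d\sigma,\qquad
d\ln g'=-2Z^{-2}\,dt.
\end{equation}
These identities hold for every piecewise continuous driving function.
Finally, let
\[
\rho_t(y)=y\,|f_t'(iy)|=\Up_t(f_t(iy)),\qquad y>0.
\]

\begin{rem}
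We use the following known results. See Lawler (2005) for the elementary
theory of \eqref{loew}.
\begin{itemize}
\item[(F1)] Almost surely $\gamma(t)=\lim_{y\downarrow0}f_t(iy)$ exists
for all $t$ and is continuous, and $H_t$ is the unbounded component of
$\HH\setminus\gamma[0,t]$. If $\kappa<8$, there is $a=a(\kappa)>0$ such
that $\sup_{t\le1,\,y\le 1}y^{-a}\rho_t(y)<\infty$ a.s. See Rohde, Schramm
(2005) and Johansson Viklund, Lawler (2011), and Lawler, Schramm, Werner
(2004) for $\kappa=8$.
\item[(F2)] If $\kappa<8$, the probability that $\Up_t(z)\le r$ for some
$t$ is at most $C(\kappa)\,(r/\im z)^{2-d}$, for all $z\in\HH$ and $r>0$.
See Beffara (2008).
\item[(F3)] If $\kappa<8$, then $\gamma[0,1]$ a.s.\ has positive
$d$-dimensional Minkowski content, see Lawler, Rezaei (2015). Hence there
is a random $c>0$ such that, for all $r\le 1$, at least $c\,r^{-d}$ discs
of radius $r$ are needed to cover $\gamma[0,1]$.
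\item[(F4)] Almost surely $\gamma$ is not H\"older continuous on $[0,1]$
of any order larger than
\[
\alpha_0(\kappa)=\min\Bigl(\frac12,\
1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}}\Bigr).
\]
See Johansson Viklund, Lawler (2011).
\item[(F5)] Given finitely many sequentially chosen evaluations of $B$,
the process $B$ consists of independent Brownian bridges between the
observed values, followed by an independent Brownian motion. See, e.g.,
Yaroslavtseva (2017, Lemmas 1 and 2).
\end{itemize}
Let $\gamma^{(s)}$ be the trace that is driven by $U_{s+\cdot}-U_s$. By
(F1) and the flow property of \eqref{loew},
\begin{equation}\label{flow}
\gamma(t)\in H_s\quad\Longrightarrow\quad
t>s\ \text{ and }\ Z_s(\gamma(t))=\gamma^{(s)}(t-s).
\end{equation}
Conversely, $\gamma(t)=f_s(\gamma^{(s)}(t-s))$ if
$\gamma^{(s)}(t-s)\in\HH$.
\end{rem}

\section{The Algorithm}\label{s3}

The algorithm has a budget $N$ and a resolution $\eps$. We write
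\[
\ell=\ln N,\qquad y_0=\exp(-\ell^2),
\]
and we require $1/N\le\eps\le\ell^{-2}$. There are three ingredients:
\begin{itemize}
\item[(i)] a finite subsystem of \eqref{loew}, with initial values in
\[
\ZZ=\{z\in\eps\,(\Z+i\N):|z|\le\ell\},
\]
\item[(ii)] an explicit scheme for this subsystem,
\item[(iii)] a step-size condition for every component, enforced by
bisection.
\end{itemize}

Consider first a fixed partition $0=t_0<\dots<t_m=1$ with step-sizes
$h_j=t_{j+1}-t_j$. Put $\Uh_t=(U_{t_j}+U_{t_{j+1}})/2$ for
$t_j\le t<t_{j+1}$, and let $\gh$ solve \eqref{loew} with $\Uh$ in place
of $U$. This is the vertical slit scheme
\[
\gh_{t_{j+1}}=\Uh_{t_j}+\sqrt{(\gh_{t_j}-\Uh_{t_j})^2+4h_j},\qquad
\gh'_{t_{j+1}}=\gh'_{t_j}\cdot
\frac{\gh_{t_j}-\Uh_{t_j}}{\gh_{t_{j+1}}-\Uh_{t_j}},
\]
with the root taken in $\HH$. At the nodes we put
$\Zh_j=\gh_{t_j}-U_{t_j}$, and we define $\Yh_j$, $\Sh_j$, $\Uph_j$, and
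$\Rh_j$ from $\Zh_j$ and $\gh'_{t_j}$ as in Section \ref{s2}. A point
$z\in\ZZ$ is \emph{active} at $k$ if $\gh_{t_k}(z)$ is defined and
\[
\Uph_k(z)\ge\eps,\qquad \Yh_k(z)\ge y_0.
\]
By \eqref{ode} it is then active at every $j\le k$.

Let $q_j=h_j/|\Zh_j|^2$ be the $j$th step-size as seen from $z$. A triple
$(z,j,k)$ with $0\le j\le k<m$ is a \emph{violation} if $z$ is active at
$k$ and the condition
\begin{equation}\label{step}
q_j(z)\le\ell^{-10}\cdot\Rh_j(z)/\Rh_k(z)
\end{equation}
fails. To motivate \eqref{step}, note that to first order the Brownian
bridge in step $j$ adds a variance of order $q_j\,(q_j\Rh_k/\Rh_j)^2$ to
the relative error of $\Zh_k$. The sum of the $q_j$ is at most of order
$\ell^2$, so \eqref{step} keeps the total variance small.

The partition is constructed as follows. Start with $\{0,1\}$. As long as
there is a violation and fewer than $N$ values of $B$ have been used,
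take a violation $(z,j,k)$ with minimal $k$, evaluate $B$ at the midpoint
of $[t_j,t_{j+1}]$, add this node, and recompute the scheme.

The output $\gah_{N,\eps}$ is constant on each interval
$\left[t_k,t_{k+1}\right[$ of the final partition, where the last interval
is taken to be closed. Its value is a point that minimizes $\Yh_k(z)$
among all $z$ that are active at $k$ and satisfy $\Sh_k(z)\ge1/4$. If
there is no such point, the value is zero. All ties are broken by a fixed
rule.

\section{Error Analysis}\label{s4}

From now on $F\preceq G$ means $F\le C\cdot G$ with a constant $C$ that
depends only on $\kappa$. The same dependence is allowed in $O(\cdot)$ and
$o(1)$, and $N$ is always larger than a suitable $N_0(\kappa)$.

For $\kappa<8$ let $\Omega_0$ be the event that
$\|\gamma\|_\infty\le\ell/2$ and $\rho_t(y)\le\ell\,y^a$ for all
$t,y\le1$. By (F1) these events increase with $N$ to an event of
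probability one. The next two propositions are proved in Section
\ref{s6}.

\begin{prop}\label{p1}
Let $\kappa<8$. Outside an event of probability $O(1/N)$ the following
holds. If $\Omega_0$ occurs and the final partition has no violation, then
\[
\|\gamma-\gah_{N,\eps}\|_\infty\preceq\eps\,\ell.
\]
\end{prop}

\begin{prop}\label{p2}
Let $\kappa<8$. The number $\nu\le N$ of evaluations of $B$ satisfies
\[
E(\nu^p)\preceq\ell^{20}\,\eps^{-d}.
\]
\end{prop}

We take $\eps=N^{-\alpha}\ell^{22}$ and denote the resulting algorithm by
$\gah^*_N$.

\begin{theorem}\label{t1}
Let $0<\kappa<8$. Then
\[
\|\gamma-\gah^*_N\|_\infty\le N^{-\alpha}\,(\ln N)^{24}
\]
with probability tending to one. Along $N=4^m$ this bound holds almost
surely for all but finitely many $m$.
\end{theorem}

\begin{proof}
A violation can remain only if $\nu=N$. By Proposition \ref{p2},
$P(\nu=N)\preceq\ell^{20-22d}\le\ell^{-2}$. Apply Proposition \ref{p1}
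and, for the second claim, the Borel--Cantelli Lemma.
\end{proof}

\begin{rem}
As in M\"uller-Gronbach, Ritter (2007), cost means the number of
evaluations of the driving process. The number of arithmetic operations
and square roots is $O(N^2\cdot\#\ZZ)$, hence polynomial in $N$. We make
no optimality claim for this number or for the powers of $\ln N$.
\end{rem}

\section{Optimality}\label{s5}

Two questions remain.
\begin{itemize}
\item[(i)] Can another choice of $N$ nodes, or another use of the data,
give an order larger than $\alpha$?
\item[(ii)] Would equidistant nodes be sufficient?
\end{itemize}

Let $\XX_N$ be the class of all algorithms of the following form. The
Brownian motion is evaluated at nodes $\tau_1,\dots,\tau_N\ge0$, where
$\tau_k$ is a measurable function of $B(\tau_1),\dots,B(\tau_{k-1})$, and
\[
\gah(t)=\phi\bigl(t,B(\tau_1),\dots,B(\tau_N)\bigr)
\]
with a measurable mapping $\phi:[0,1]\times\R^N\to\C$. Nodes may be
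repeated, so $\gah^*_N\in\XX_N$.

The basis of our lower bounds is that a condition like \eqref{step} is
also necessary. Fix $\gah\in\XX_N$ and any $\eps>0$, and let $n(s,t)$ be
the number of nodes in $\left]s,t\right[$. A pair of rationals
$0\le s<t\le1$ is \emph{critical} if $z=\gamma(t)$ belongs to $H_s$ and
\begin{equation}\label{crit}
\begin{gathered}
\Up_s(z)\ge\ell\,\eps,\qquad Y_s(z)\ge\exp(-\ell^3/3),\\
(n(s,t)+1)\cdot\eps\,R_s(z)\le\ell^{-11}.
\end{gathered}
\end{equation}

\begin{prop}\label{p3}
For all $\gah\in\XX_N$ and $\eps>0$
\[
P\bigl(\|\gamma-\gah\|_\infty\le\eps
\text{ and there is a critical pair}\bigr)\preceq\ell^{-2}.
\]
\end{prop}

This leads to the answer to Question (i).

\begin{theorem}\label{t2}
There is an absolute constant $c$ such that, for $0<\kappa\le8$,
\[
\lim_{N\to\infty}\ \sup_{\gah\in\XX_N}
P\bigl(\|\gamma-\gah\|_\infty\le N^{-\alpha}\,(\ln N)^{-c}\bigr)=0.
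\]
\end{theorem}

Let $e(N)$ be the infimum over $\gah\in\XX_N$ of the median of
$\|\gamma-\gah\|_\infty$. Theorems \ref{t1} and \ref{t2} yield
\[
N^{-\alpha}(\ln N)^{-c}\le e(N)\le N^{-\alpha}(\ln N)^{24}
\]
for $0<\kappa\le 8$ and large $N$. For $\kappa=8$ the upper bound is
trivial, and the lower bound excludes every positive order.

The answer to Question (ii) is negative as well.

\begin{theorem}\label{t3}
Let $0<\kappa<8$ and $\alpha'>\alpha_0(\kappa)$. Suppose that
$\gah_N\in\XX_N$ uses the nodes $1/N,2/N,\dots,1$. Then, almost surely,
\[
\|\gamma-\gah_N\|_\infty>N^{-\alpha'}
\]
for infinitely many $N=4^m$.
\end{theorem}

\begin{rem}
We have $\alpha>\alpha_0$ for every $\kappa<8$. For $\kappa\le4$ this
follows from $\alpha\ge2/3$. For $4<\kappa<8$ put $x=4-\sqrt{8+\kappa}$.
Then $\alpha_0=x^2/(2(2-x)^2)\le x/7$ and $\alpha\ge x/3$. Some values,
with $\alpha_0$ rounded, are
\[
\begin{array}{c|cccccc}
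\kappa & 2 & 8/3 & 3 & 4 & 16/3 & 6\\ \hline
\alpha & 4/5 & 3/4 & 8/11 & 2/3 & 3/10 & 4/21\\
\alpha_0 & 0.260 & 0.168 & 0.135 & 0.067 & 0.022 & 0.011
\end{array}
\]
\end{rem}

\begin{rem}
The proofs suggest the following picture of the transition at $\kappa=4$.
The trace consists of about $\eps^{-d}$ pieces of diameter $\eps$. With
probability about $\zeta^\beta$ a piece almost shuts off a point, so that
$S$ drops to $\zeta$, and then returns to it. Resolving this return takes
about $1/\zeta$ evaluations. Such rare pieces dominate the cost exactly
when $\beta<1$.

Our lower bounds use the parametrization of $\gamma$ given by
\eqref{loew}. We do not claim them for distances that ignore the
parametrization, and we do not treat $\kappa>8$.
\end{rem}

\section{Proofs}\label{s6}

Let $\Omega_1$ be the event that
\begin{equation}\label{mod}
|U_t-U_s|\le\ell^2\sqrt h
\quad\text{for all $s,t\in[0,1]$ and $h\ge\max(|t-s|,e^{-\ell^3})$}.
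\end{equation}
A union bound over the dyadic intervals of length at least $e^{-\ell^3}$
shows that $P(\Omega_1^c)\preceq1/N$.

We use three consequences of Koebe's theorems, see Pommerenke (1992,
Sec.\ 1.3). The constants $c_0\le1/8$ and $C$ in them are absolute.
\begin{itemize}
\item[(K1)] The distance from $z\in H_t$ to $\partial H_t$ lies between
$\Up_t(z)/2$ and $2\Up_t(z)$.
\item[(K2)] If $z\in H_t$ and $|x-z|\le c_0\Up_t(z)$, then $x\in H_t$ and
\[
|Z_t(x)-Z_t(z)|\le2\,|g_t'(z)|\,|x-z|.
\]
Moreover, each of $|Z_t|$, $Y_t$, $S_t$, $\Up_t$, and $R_t$ differs at $x$
and $z$ by a factor of at most two.
\item[(K3)] If $Q\ge2$, $|w|\le Qy$, and $\im w\ge y/Q>0$, then
\[
Q^{-C}\le\frac{\Up_t(f_t(w))}{\rho_t(y)}\le Q^C,\qquad
|f_t(w)-f_t(iy)|\le Q^C\rho_t(y).
\]
\end{itemize}

\subsection{Properties of the Loewner flow}

\begin{lemma}\label{l1}
Let $\widetilde g$ solve \eqref{loew} up to time $s$ for a piecewise
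continuous driving function $\widetilde U$ and some $z\in\HH$, and put
$w=\widetilde g_s-U_s$. Suppose that $\theta\le1/20$, $h\le\theta|w|^2$,
and $|\widetilde U-U_s|\le\theta|w|$ on $[s,s+h]$. Then the solution
exists up to time $s+h$, and on $[s,s+h]$ each of the ratios
\[
(\widetilde g_t-\widetilde U_t)/w,\qquad
\im\widetilde g_t/\im\widetilde g_s,\qquad
\widetilde g'_t/\widetilde g'_s
\]
is $1+O(\theta)$.
\end{lemma}

\begin{proof}
As long as $|\widetilde g_t-\widetilde U_t|\ge|w|/2$ we have
$|\widetilde g_t-\widetilde g_s|\le4\theta|w|$ and therefore
$|\widetilde g_t-\widetilde U_t-w|\le5\theta|w|\le|w|/4$. So these bounds
hold on the whole interval. Now use \eqref{ode}.
\end{proof}

From \eqref{ode} we get $\Up_t/\Up_0\ge(Y_t/Y_0)^2$ and
$Y_0^2\le Y_t^2+4t$. Since $\Up_0=Y_0$, this implies
\begin{equation}\label{triv}
\rho_t(y)\ge y^2/3,\qquad t,y\le1.
\end{equation}

\begin{lemma}\label{l2}
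Let $\kappa<8$, $1/N\le\lambda\le1/3$, and $t\le 1$. On $\Omega_0$ there is
a smallest $y_*>0$ with $\rho_t(y_*)=\lambda$. It satisfies
$N^{-2/a}\le y_*\le1$, and for $y\le y_*$
\[
\rho_t(y)\le\lambda,\qquad |f_t(iy)-\gamma(t)|\preceq\lambda\,\ell.
\]
\end{lemma}

\begin{proof}
We have $\rho_t(y)\le\ell/N^2<\lambda$ for $y\le N^{-2/a}$, and
$\rho_t(1)\ge\lambda$ by \eqref{triv}. Furthermore,
\[
|f_t(iy)-\gamma(t)|\le\int_0^y\rho_t(v)\,\frac{dv}{v}
\le\frac{\ell}{aN^2}+\frac{2\lambda\ell}{a}.\qedhere
\]
\end{proof}

A \emph{window} of size $y$ is an interval $[u,u+y^2]\subseteq[0,1]$, where
$y\ge y_0$ is a power of two and $u\in y^2\,\Z$. There are at most
$2\ell^2$ sizes.

\begin{lemma}\label{l3}
There is an absolute constant $C_0\ge1$ such that on $\Omega_1$, for every
window $[u,u+y^2]$, every $t$ in it, and every $v\in[y,2y]$,
\[
\ell^{-C_0}\le\rho_t(v)/\rho_u(y)\le\ell^{C_0},\qquad
|f_t(iv)-f_u(iy)|\le\ell^{C_0}\rho_u(y).
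\]
\end{lemma}

\begin{proof}
Put $z=f_t(iv)$. On $[u,t]$ we have $|Z|\ge Y\ge y$. Hence the clock of
$z$ advances by at most one, and $|g_t(z)-g_u(z)|\le2y$. It follows that
$\rho_t(v)\le\Up_u(z)\le e^4\rho_t(v)$, and that $w=Z_u(z)$ satisfies
$\im w\ge y$ and $|w|\le2\ell^2y$. Apply (K3) at time $u$.
\end{proof}

\subsection{Properties of the angle}

Fix $z\in\HH$ and define $V$ by $\sinh V=\operatorname{Re}Z/Y$. We use the
standard time change by the clock of $z$, cf.\ Rohde, Schramm (2005). By
It\^o's formula,
\begin{equation}\label{sde}
\begin{gathered}
dV=(4-\kappa/2)\tanh V\,d\sigma+\sqrt\kappa\,dW(\sigma),\\
S=1/\cosh V,\qquad |Z|=\im z\cdot e^{-2\sigma}\cosh V
\end{gathered}
\end{equation}
with a Brownian motion $W$. The original time is $\int|Z|^2\,d\sigma$. The
clock runs to infinity, since otherwise the solution of \eqref{loew} would
have a finite lifetime with $|Z|$ bounded away from zero. The diffusion
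$V$ has scale density $\cosh^{-\beta}$.

For $x\in\HH$ and $r>0$ put
\[
A_r(x)=\sup\Bigl\{\frac{S_v(x)}{S_u(x)}:\ u\le v,\ x\in H_v,\
\Up_u(x)\le4r,\ Y_v(x)\ge y_0/4\Bigr\}
\]
with $\sup\emptyset=0$. Either $A_r(x)=0$ or $A_r(x)\ge1$.

\begin{lemma}\label{l4}
For $\kappa<8$ and $|x|\le2\ell$
\[
E\bigl(\min(A_r(x),N)^p\bigr)\preceq\ell^3\,(r/\im x)^{2-d}.
\]
\end{lemma}

\begin{proof}
We index all processes by the clock of $x$. For $v\ge0$ the integral
$\int_v^\infty\cosh^{-\beta}$ is comparable to $\cosh^{-\beta}v$.
Therefore, for every initial value of $V$ and every $\xi>0$,
\begin{equation}\label{ret}
P\bigl(\sup\nolimits_\sigma S_\sigma\ge\xi S_0\bigr)\preceq\xi^{-\beta}.
\end{equation}
Let $\tau$ be the first time at which $\Up\le4r$. By (F2),
$P(\tau<\infty)\preceq(r/\im x)^{2-d}$. Since $Y\ge y_0/4$ implies
$\sigma\le\ell^2$, only times in $[\tau,\tau+\ell^2]$ matter for $A_r(x)$.

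For an integer $0\le k\le\ell^2$ let $\ln\Theta_k$ be the oscillation of
$V$ on $[\tau+k,\tau+k+1]$, and put
$\Xi_k=\sup_{\sigma\ge\tau+k+1}S_\sigma/S_{\tau+k+1}$. The function
$\ln\cosh$ has Lipschitz constant one, so
$A_r(x)\le\max_k\Theta_k\Xi_k$. The drift in \eqref{sde} is bounded, so
$E(\Theta_k^\beta\mid\tau<\infty)\preceq1$. The strong Markov property and
\eqref{ret} yield
\[
P(A_r(x)\ge\xi)\preceq\ell^2\,\xi^{-\beta}\,P(\tau<\infty),\qquad\xi\ge1.
\]
Integrate against $\xi^{p-1}\,d\xi$ over $[1,N]$ and use $p\le\beta$.
\end{proof}

\begin{lemma}\label{l5}
There is a constant $K=K(\kappa)$ with the following property. Let $b=1$
if $\kappa\le4$, and let $b\ge1$ be arbitrary if $4<\kappa\le8$. Let
$\EE_b$ be the event that there are rationals $0\le s<t<1$ such that
$z=\gamma(t)\in H_s$ and
\[
|z|<K,\quad \Up_s(z)>1/K,\quad S_s(z)<Ke^{-b},\quad Y_s(z)>e^{-Kb^2}.
\]
Then $P(\EE_b)\succeq b^{-2}e^{-\beta b}$.
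\end{lemma}

\begin{proof}
We follow the point $i$, for which $V$ starts at zero, through three
stages.

The first stage ends when $|V|=b$, at clock time $\sigma_1$ and original
time $s$. We claim that, for a constant $K_1$ and with probability
$\succeq1/b$,
\begin{equation}\label{st1}
s\le K_1,\quad |Z_s|\le K_1,\quad \Up_s\ge1/K_1,\quad Y_s\ge e^{-K_1b^2}.
\end{equation}
For $b=1$ this is clear. If $4<\kappa<8$, then $V$ is transient and
$|V|/\sigma\to4-\kappa/2\in\left]0,2\right[$ a.s. Hence
\begin{equation}\label{fin}
\int_0^\infty|Z|^2\,d\sigma+\sup_\sigma|Z|+\int_0^\infty S^2\,d\sigma
<\infty\quad\text{a.s.}
\end{equation}
Moreover, $E\sigma_1\le b^2/\kappa$, since $V^2-\kappa\sigma$ is a
submartingale. Now \eqref{ode} gives \eqref{st1} with probability at least
$1/2$. If $\kappa=8$, then $V=\sqrt8\,W$. We condition on the event that
$|V|$, after its first visit to one, reaches $b$ before zero. It has
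probability $1/b$. Between that visit and $\sigma_1$ the process
$|V|/\sqrt8$ is then a three-dimensional Bessel process. The unstopped
version of this process does not depend on $b$, and it eventually lies
between $\sigma^{1/3}$ and $\sigma^{2/3}$. Thus \eqref{fin} and
$E\sigma_1\preceq b^2$ hold for it, and the claim follows again.

In the second stage we require that $|V|$ reaches zero before $b+1$. The
probability is
\[
\int_b^{b+1}\cosh^{-\beta}\Big/\int_0^{b+1}\cosh^{-\beta}
\succeq e^{-\beta b}/b.
\]
During this stage $|Z|\le e^{1-2(\sigma-\sigma_1)}|Z_s|$, so it takes
original time at most $2K_1^2$.

In the third stage we require that $|V|\le1$ during a fixed amount of clock
time, so large that $\Up$ decreases by a factor of at least $2/c_0$. This
has a fixed positive probability and takes original time at most one.

If all stages succeed, then (K1) and (F1) provide a time $t\preceq1$ with
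$|\gamma(t)-i|\le c_0\Up_s(i)$. By (K2) we have $\gamma(t)\in H_s$, and
the bounds in \eqref{st1} as well as $S_s\le2e^{-b}$ carry over to
$\gamma(t)$ up to a factor of two. Brownian scaling by a constant factor
achieves $t<1$. By continuity, $s$ and $t$ may be taken rational.
\end{proof}

\subsection{Properties of the algorithm}

For a violation $(z,j,k)$ we have $\Rh_k\le1/\eps$ and
$|\Zh_j|^2\Rh_j=|\Zh_j|\Yh_j/\Uph_j\ge y_0^2/\ell$. Hence every step that
ever occurs has length at least $e^{-3\ell^2}$, and \eqref{mod} applies to
it.

Put $\Delta=U-\Uh$ and $I_j=\int_{t_j}^{t_{j+1}}\Delta_u\,du$. Let
$\Omega_2$ be the event that
\begin{equation}\label{gauss}
\Bigl|\sum_{j<n}\frac{I_j}{\Zh_j^2\,\gh'_{t_j}}\Bigr|
\le\ell\cdot\Bigl(\sum_{j<n}q_j^3/\Rh_j^2\Bigr)^{1/2}
\end{equation}
for every partition that occurs, every $z\in\ZZ$, and every $n$ for which
the terms are defined. Condition on the data that are available when a
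partition is formed. By (F5) the $I_j$ are then independent centered normal
variables with variances $\kappa h_j^3/12$, and all other quantities in
\eqref{gauss} are fixed. So each instance of \eqref{gauss} fails with
probability at most $4\exp(-3\ell^2/\kappa)$. There are $O(\ell^2N^4)$
instances, and therefore $P(\Omega_2^c)\preceq1/N$.

\begin{lemma}\label{l6}
On $\Omega_1\cap\Omega_2$ the following holds for every partition that
occurs. Suppose that $z$ is active at $k$ and that there is no violation
$(z,j,k')$ with $k'<k$. Then $z\in H_{t_k}$, and for $j\le k$ the ratios
\[
\Zh_j/Z_{t_j},\qquad \Yh_j/Y_{t_j},\qquad \gh'_{t_j}/g'_{t_j}
\]
are $1+O(1/\ell)$.
\end{lemma}

\begin{proof}
For $j<k$ put $M_j=\max_{j\le k'<k}\Rh_{k'}$ and
$\theta_j=\ell^2\sqrt{q_j}$. The $M_j$ are non-increasing, and by
assumption
\begin{equation}\label{qq}
q_j/\Rh_j\le\ell^{-10}/M_j,\qquad \theta_j\le\ell^{-3}.
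\end{equation}
Let $w_u=\gh_u-\Uh_u$. In step $j$ we have
$|\Delta_u|\le\theta_j|\Zh_j|$, and Lemma \ref{l1} shows that $w_u/\Zh_j$,
$\gh'_u/\gh'_{t_j}$, and $\Zh_{j+1}/\Zh_j$ are $1+O(\theta_j)$. In
particular,
\begin{equation}\label{sumq}
\sum_{j<k}q_j\preceq\int_0^{t_k}|w_u|^{-2}\,du
=\tfrac12\ln(\Yh_0/\Yh_k)\le\ell^2.
\end{equation}

Put $\eta=(g-\gh)/\gh'$ and $D=Z-w=\gh'\eta-\Delta$. From \eqref{loew},
\eqref{ode}, and $1/Z=1/w-D/w^2+D^2/(w^2Z)$ we obtain
\begin{equation}\label{eta}
\eta_t=\int_0^t\frac{2\Delta_u}{w_u^2\,\gh'_u}\,du
+\int_0^t\frac{2D_u^2}{w_u^2\,Z_u\,\gh'_u}\,du
\end{equation}
as long as $z\in H_t$. We claim that
\begin{equation}\label{boot}
|\eta_u|\le\ell^{-3}/M_j\qquad\text{for $u\in[t_j,t_{j+1}]$ and $j<k$}.
\end{equation}

Suppose that \eqref{boot} holds up to a time $t\in[t_n,t_{n+1}]$ with
$n<k$. In the first integral in \eqref{eta} we replace $w_u^2\gh'_u$ by
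$\Zh_j^2\gh'_{t_j}$ on every complete step. By \eqref{gauss}, \eqref{qq},
and \eqref{sumq} this integral is bounded, up to a constant, by
\[
\ell\,\Bigl(\sum_{j<n}\frac{q_j^3}{\Rh_j^2}\Bigr)^{1/2}
+\sum_{j<n}\frac{\theta_j^2\,q_j}{\Rh_j}+\frac{\theta_n\,q_n}{\Rh_n}
\preceq\frac{\ell^{-8}+\ell^{-4}+\ell^{-13}}{M_n}.
\]
In step $j$, and up to time $t$,
\begin{equation}\label{DD}
|D_u|\preceq|\Zh_j|\cdot(\ell^{-3}\Rh_j/M_j+\theta_j)
\preceq\ell^{-3}\,|w_u|.
\end{equation}
So the second integral is bounded, up to a constant, by
\[
\sum_{j\le n}\frac{q_j}{\Rh_j}
\Bigl(\frac{\ell^{-6}\Rh_j^2}{M_j^2}+\ell^4q_j\Bigr)
\le2\,\ell^{-6}\sum_{j\le n}\frac{q_j}{M_j}
\preceq\frac{\ell^{-4}}{M_n}.
\]
Thus $|\eta_t|\preceq\ell^{-4}/M_n$. The bound in \eqref{boot} is
non-decreasing in time, and \eqref{DD} keeps $Z$ away from zero. By
continuity, the solution exists and \eqref{boot} holds up to time $t_k$.

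Now \eqref{ode}, \eqref{sumq}, and \eqref{DD} show that the logarithms of
the last two ratios are $O(1/\ell)$. Finally,
$|Z_{t_j}-\Zh_j|=|\gh'_{t_j}\eta_{t_j}|\preceq\ell^{-3}|\Zh_j|$ for
$1\le j\le k$, by \eqref{boot} in step $j-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Assume that $\Omega_0\cap\Omega_1\cap\Omega_2$ occurs and that there is no
violation. Let $t\in[t_k,t_{k+1}]$. If a point is active at $k$, then
Lemma \ref{l6}, and Lemma \ref{l1} for the exact flow in step $k$, show
that it belongs to $H_t$ and satisfies
\begin{equation}\label{cmp}
\Yh_k/Y_t=1+o(1),\qquad \Sh_k/S_t=1+o(1).
\end{equation}

Take $y_*$ from Lemma \ref{l2} with $\lambda=\eps/c_0\ge8\eps$. Choose
$z\in\eps(\Z+i\Z)$ within distance $\eps$ of $f_t(iy_*)$. By Lemma
\ref{l2} and (K2) we have $z\in\ZZ\cap H_t$ and
\[
\Up_t(z)\ge4\eps,\qquad S_t(z)\ge1/2,\qquad y_*/2\le Y_t(z)\le2y_*.
\]
The point $z$ is active at $0$. If it is active at some $j<k$, then Lemma
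\ref{l6} gives $\Uph_j\ge3\eps$ and $\Yh_j\ge y_*/3\ge2y_0$, so it is
active at $j+1$ by Lemma \ref{l1}. Hence $z$ is active at $k$, and
$\Sh_k(z)\ge1/4$ by \eqref{cmp}.

The point $x$ that the algorithm selects in step $k$ therefore satisfies
$\Yh_k(x)\le\Yh_k(z)$. By \eqref{cmp}, $S_t(x)\ge1/5$ and
$y:=Y_t(x)/3\le y_*$. Now (K3) and Lemma \ref{l2} yield
\[
|x-\gamma(t)|\le|x-f_t(iy)|+|f_t(iy)-\gamma(t)|
\preceq\rho_t(y)+\lambda\ell\preceq\eps\,\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Since $\nu\le N$, it suffices to consider $\Omega_1\cap\Omega_2$. Let
$[u,u+h]$ be an interval that is bisected because of a violation
$(z,j,k)$, and put $s=t_k$. As $k$ is minimal, Lemma \ref{l6} applies. It
gives $\Up_s(z)\ge\eps/2$, $Y_s(z)\ge y_0/2$, and
\begin{equation}\label{hh}
h\succeq\ell^{-10}\,|Z_u(z)|^2\,\frac{R_u(z)}{R_s(z)}
\succeq\ell^{-10}\,|Z_u(z)|^2\cdot\frac{\eps}{\Up_u(z)}\cdot
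\frac{S_u(z)}{S_s(z)}.
\end{equation}

We charge this bisection to a point of a coarser lattice. Let $r$ be the
power of two with $r\le\Up_u(z)<2r$, so that $\eps/4\le r\le\ell$. Put
\[
\ZZ_r=\{x\in(c_0r/2)\,(\Z+i\N):|x|\le2\ell\},
\]
and choose $x\in\ZZ_r$ with $|x-z|\le c_0r/2$. Let $s'$ be the last time in
$[u,s]$ at which $\Up(z)\ge r/2$. Then (K2) applies to $z$ and $x$ on
$[u,s']$.

There is $v\in[u,s']$ with $S_v(z)\ge S_s(z)/(3\ell)$. If $s'=s$, take
$v=s$. Otherwise $\Up(z)$ is at least halved on $[u,s']$, while the clock
advances by at most $\ell^2$. Then \eqref{ode} gives
$4\ell^2\max_{[u,s']}S^2\ge\ln2$, and we use $S_s(z)\le1$. In both cases
(K2) yields $S_s(z)/S_u(z)\le12\,\ell\,A_r(x)$. By \eqref{hh} we conclude
that
\begin{equation}\label{charge}
Y_u(x)\ge y_0/4,\qquad |Z_u(x)|^2\le n\,h,\qquad
n=C_1\,\ell^{11}\,(r/\eps)\,A_r(x)
\end{equation}
with a constant $C_1\ge4$. In particular, $n\ge\ell^{11}$.

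Fix $r$, $x$, and $h$, and consider the dyadic intervals $[u,u+h]$ with
\eqref{charge}. All but the last of them lie in the period where
$Y(x)\ge y_0/4$, during which the clock of $x$ advances by at most
$\ell^2$. On each of these intervals $|U_t-U_u|\le\sqrt{nh}$. So $g_t(x)$
has speed at most $2/\sqrt{nh}$ whenever $|g_t(x)-U_u|\ge2\sqrt{nh}$, which
implies $|Z_t(x)|\le4\sqrt{nh}$. Thus each interval advances the clock by
at least $1/(16n)$, and there are at most $16n\ell^2+1$ intervals.

There are $O(\ell^2)$ possible lengths $h$. Using $\nu\le N$ once more, we
get
\[
\nu\preceq1+\ell^{15}\sum_r\frac r\eps\sum_{x\in\ZZ_r}\min(A_r(x),N).
\]
Since $1<d<2$, we have
$\sum_{x\in\ZZ_r}(r/\im x)^{2-d}\preceq(\ell/r)^d$. Subadditivity of the
$p$th power, Lemma \ref{l4}, and $p\le1<d$ now give
\[
E(\nu^p)\preceq1+\ell^{20}\,\eps^{-p}\sum_r r^{p-d}
\preceq\ell^{20}\,\eps^{-d}.\qedhere
\]
\end{proof}

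\subsection{Lower bounds}

\begin{proof}[Proof of Proposition \ref{p3}]
We condition on the data. Then the nodes and the function $\gah$ are
fixed, and $U$ is described by (F5). By monotone convergence it suffices to
consider critical pairs from a fixed finite set of rational pairs.

For such a pair let $F_{s,t}$ be the event that $z=\gah(t)$ belongs to
$H_s$ and satisfies \eqref{crit} with every bound relaxed by a factor of
two. This event is determined by $U$ on $[0,s]$. By (K2) it occurs if
$(s,t)$ is critical and $\|\gamma-\gah\|_\infty\le\eps$. Order the pairs
lexicographically. The events that $(s,t)$ is the first pair for which
$F_{s,t}$ occurs are disjoint, and each is determined by $U$ on $[0,s]$. So
it suffices to prove
\begin{equation}\label{goal}
P\bigl(\Omega_1\cap\{|\gamma(t)-z|\le\eps\}\bigr)\preceq\ell^{-2}
\end{equation}
conditionally on the data and on $U|_{[0,s]}$, whenever $F_{s,t}$ occurs.

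Put $w=Z_s(z)$, $h=|w|^2/\ell^6$, and $s'=\min(s+h,t)$. Since
$h\ge e^{-\ell^3}$, on $\Omega_1$ we have
\begin{equation}\label{tube}
|U_u-U_s|\le|w|/\ell,\qquad u\in[s,s'].
\end{equation}
Under \eqref{tube} Lemma \ref{l1} applies with $\theta=1/\ell$, so that
$\Up_{s'}(z)\ge\ell\eps/4$. On the event in \eqref{goal} we thus have
$\gamma(t)\in H_{s'}$. By \eqref{flow} this is impossible if $s'=t$. So let
$s'=s+h<t$. Then (K2) and \eqref{flow} give
\begin{equation}\label{hit}
|g_{s'}(z)-U_{s'}-\gamma^{(s')}(t-s')|\le4\eps\,|g_s'(z)|.
\end{equation}

Condition also on $U$ on $\left[s',\infty\right[$. Then $g_{s'}(z)$ is the
only random term in \eqref{hit}. On $[s,s']$ the process $U$ consists of at
most $n(s,t)+1$ independent bridges, with lengths $h_k$ that sum to $h$.
Hence $\xi=\int_s^{s'}U_u\,du$ is normal with
\[
\operatorname{Var}\xi=\frac{\kappa}{12}\sum_kh_k^3
\ge\frac{\kappa\,h^3}{12\,(n(s,t)+1)^2}.
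\]
Write $U=U^\circ+\xi\psi$ on $[s,s']$, where
$\psi(u)=\operatorname{Cov}(U_u,\xi)/\operatorname{Var}\xi$. Then $U^\circ$
is independent of $\xi$. The function $\psi$ is non-negative, vanishes at
$s$ and $s'$, and has integral one.

Fix $U^\circ$. The values of $\xi$ with \eqref{tube} form an interval. On
this interval, differentiation of \eqref{loew} and Lemma \ref{l1} yield
\[
\frac{\partial g_{s'}(z)}{\partial\xi}
=\int_s^{s'}\frac{g'_{s'}(z)}{g'_u(z)}\cdot\frac{2\psi(u)}{Z_u(z)^2}\,du
=\frac{2}{w^2}\,\bigl(1+O(1/\ell)\bigr).
\]
So the values of $\xi$ that satisfy both \eqref{tube} and \eqref{hit} form
a set of diameter at most $8\eps|g_s'(z)||w|^2=8\eps R_s(z)|w|^3$. Up to a
constant, its probability is at most
\[
\eps R_s(z)\,|w|^3\,(n(s,t)+1)\,h^{-3/2}
=\ell^9\,\eps R_s(z)\,(n(s,t)+1)\le2\,\ell^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put
\[
\lambda=N^{-\alpha}\,\ell^{-6C_0-7},\qquad \eps=\lambda\,\ell^{-12},\qquad
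M=\lceil\ell^3N^p\rceil.
\]
By Proposition \ref{p3} it suffices to find events, not depending on
$\gah$ and with probability tending to one, on which a critical pair
exists. The theorem then holds with $c=6C_0+19$.

Call a window $[u,u+y^2]$ \emph{heavy} if $\rho_u(y)\ge\lambda$. We claim
that, with probability tending to one, there are $M$ heavy windows of the
same size. For $\kappa=8$ we have $p=\alpha=0$. By \eqref{triv} all windows
with $1/(4M)<y^2\le1/M$ are then heavy.

For $\kappa<8$ assume that $\Omega_0\cap\Omega_1$ occurs. Given
$t\in[0,1]$, take $y_*$ from Lemma \ref{l2} at the level
$\ell^{C_0}\lambda$, and take a window $[u,u+y^2]\ni t$ with
$y\le y_*\le2y$. By Lemmas \ref{l2} and \ref{l3} this window is heavy and
\[
|\gamma(t)-f_u(iy)|\le2\,\ell^{3C_0}\lambda.
\]
So the heavy windows give a cover of $\gamma[0,1]$ by discs of this radius.
By (F3), with probability tending to one their number is at least
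$\ell^{-1}(\ell^{3C_0}\lambda)^{-d}\ge\ell^6N^p$. There are at most
$2\ell^2$ sizes, and the claim follows.

Let $b=1$ if $\kappa\le4$ and $b=\ell$ otherwise. Call a window
$[u,u+y^2]$ \emph{marked} if the event $\EE_b$ from Lemma \ref{l5} occurs
for the driving function $(U_{u+y^2\cdot}-U_u)/y$. Suppose that a window is
heavy and marked. Let $z'$ be the point provided by $\EE_b$, and let $s<t$
be the corresponding rational times in the window. Then
$z=\gamma(t)=f_u(yz')\in H_s$. The flow property and (K3) give
\[
\Up_s(z)\ge y\,|f_u'(yz')|/K\succeq\lambda,\quad
S_s(z)\le Ke^{-b},\quad Y_s(z)\ge y_0\,e^{-Kb^2}.
\]
In particular, $\eps R_s(z)\preceq\ell^{-12}e^{-b}$. Hence $(s,t)$ is
critical if the interior of the window contains at most $e^b$ nodes.

Fix a size, and go through the windows of this size from left to right.
Heaviness is determined by the past, and the mark is independent of the
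past. So the marks of the successive heavy windows form an initial segment
of a Bernoulli sequence with success probability $P(\EE_b)$.

Let $\kappa\le4$. Then $P(\EE_b)\succeq1$ and $M\ge\ell^3N$. Except with
probability $O(1/M)$, the first $M$ trials contain more than $N$ successes.
Among more than $N$ windows of the same size, one has no node in its
interior.

Let $\kappa>4$. Then $M\,P(\EE_b)\succeq\ell$. Except with probability
$O(\ell^{-3})$, the first $M$ trials contain a success. One success is
enough, since $e^b=N$.

In both cases a union bound over the sizes completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume $\alpha'<1$. Let $N=4^m$, $y=2^{-m}$, and
$\eps=N^{-\alpha'}$. Below, $C$ denotes constants that may change from line
to line. Assume that $\Omega_1$ occurs, and consider a window $[u,u+y^2]$.
It has no node in its interior.

The driving function $(U_{u+y^2\cdot}-U_u)/y$ is bounded by $\ell^2$ on
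$[0,1]$. So its hull at time one lies in $[-\ell^2,\ell^2]\times[0,2]$. The
half-plane capacity of this hull is two, and it is at most a constant times
the product of its radius and its height, see Lawler (2005, Sec.\ 3.4).
Hence at some rational time the corresponding trace visits a point $z'$
with $\im z'\succeq\ell^{-2}$ and $|z'|\le2\ell^2$. By (K3) the point
$\gamma(t)=f_u(yz')$ satisfies $\Up_u\ge\ell^{-C}\rho_u(y)$. Since
$R_u\le1/\Up_u$, the pair $(u,t)$ is critical if
$\rho_u(y)\ge\ell^{C+11}\eps$.

By Proposition \ref{p3} and the Borel--Cantelli Lemma, the following holds
almost surely. If $\|\gamma-\gah_N\|_\infty\le\eps$ for all large $m$, then
\[
\rho_u(2^{-m})\le m^C\,4^{-m\alpha'}
\]
for all large $m$ and all windows of size $2^{-m}$. By Lemma \ref{l3} a
bound of the same form then holds for $\rho_t(v)$ with $t\le1$ and
$2^{-m}\le v\le2^{1-m}$. Integration gives
\[
|\gamma(t)-f_t(i2^{-m})|\le m^C\,4^{-m\alpha'}.
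\]
Using Lemma \ref{l3} again, we see that the oscillation of $\gamma$ on
every window of length $4^{-m}$ is at most $m^C4^{-m\alpha'}$. Thus
$\gamma$ is H\"older continuous of every order less than $\alpha'$. By (F4)
this has probability zero.
\end{proof}

\section*{References}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{\medskipamount}

Beffara, V. (2008),
The dimension of the SLE curves,
Ann.\ Probab.\ {\bf 36}, 1421--1452.

Chen, J., and Margarint, V. (2021),
Convergence of Ninomiya--Victoir splitting scheme to Schramm--Loewner
evolutions, preprint.

Clark, J. M. C., and Cameron, R. J. (1980),
The maximum rate of convergence of discrete approximations for stochastic
differential equations,
Lect.\ Notes Control Inf.\ Sci.\ {\bf 25}, 162--171.

Foster, J., Lyons, T., and Margarint, V. (2022),
An asymptotic radius of convergence for the Loewner equation and simulation
of SLE$_\kappa$ traces via splitting,
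J.\ Stat.\ Phys.\ {\bf 189}.

Hefter, M., Herzwurm, A., and M\"uller-Gronbach, T. (2019),
Lower error bounds for strong approximation of scalar SDEs with
non-Lipschitzian coefficients,
Ann.\ Appl.\ Probab.\ {\bf 29}, 178--216.

Hefter, M., and Jentzen, A. (2019),
On arbitrarily slow convergence rates for strong numerical approximations
of Cox--Ingersoll--Ross processes and squared Bessel processes,
Finance Stoch.\ {\bf 23}, 139--172.

Johansson Viklund, F., and Lawler, G. F. (2011),
Optimal H\"older exponent for the SLE path,
Duke Math.\ J.\ {\bf 159}, 351--383.

Kennedy, T. (2007),
A fast algorithm for simulating the chordal Schramm--Loewner evolution,
J.\ Stat.\ Phys.\ {\bf 128}, 1125--1137.

Kennedy, T. (2009),
Numerical computations for the Schramm--Loewner evolution,
J.\ Stat.\ Phys.\ {\bf 137}, 839--856.

Lawler, G. F. (2005),
Conformally Invariant Processes in the Plane,
Amer.\ Math.\ Soc., Providence.

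Lawler, G. F., and Rezaei, M. A. (2015),
Minkowski content and natural parameterization for the Schramm--Loewner
evolution,
Ann.\ Probab.\ {\bf 43}, 1082--1120.

Lawler, G. F., Schramm, O., and Werner, W. (2004),
Conformal invariance of planar loop-erased random walks and uniform
spanning trees,
Ann.\ Probab.\ {\bf 32}, 939--995.

M\"uller-Gronbach, T. (2004),
Optimal pointwise approximation of SDEs based on Brownian motion at
discrete points,
Ann.\ Appl.\ Probab.\ {\bf 14}, 1605--1642.

M\"uller-Gronbach, T., and Ritter, K. (2007),
An implicit Euler scheme with non-uniform time discretization for heat
equations with multiplicative noise,
BIT {\bf 47}, 393--418; arXiv:math/0604600.

Pommerenke, C. (1992),
Boundary Behaviour of Conformal Maps,
Springer, Berlin.

Rohde, S., and Schramm, O. (2005),
Basic properties of SLE,
Ann.\ of Math.\ {\bf 161}, 883--924.

Schramm, O. (2000),
Scaling limits of loop-erased random walks and uniform spanning trees,
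Israel J.\ Math.\ {\bf 118}, 221--288.

Szepessy, A., Tempone, R., and Zouraris, G. E. (2001),
Adaptive weak approximation of stochastic differential equations,
Comm.\ Pure Appl.\ Math.\ {\bf 54}, 1169--1214.

Tran, H. (2015),
Convergence of an algorithm simulating Loewner curves,
Ann.\ Acad.\ Sci.\ Fenn.\ Math.\ {\bf 40}, 601--616.

Yaroslavtseva, L. (2017),
On non-polynomial lower error bounds for adaptive strong approximation of
SDEs,
J.\ Complexity {\bf 42}, 1--18.

}

\end{document}
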